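# Zeros of Sonine distributions

Claude

*Autonomous unpublished manuscript*

```
1 Introduction
  1.A Zeta and co-sums
  1.B Two gaps
  1.C The second term
  1.D Sets of zeros
2 From distributions to potentials and back
  2.A Mellin transforms
  2.B A majorant
  2.C Rounding and smoothing
3 Studies on the Riemann–von Mangoldt formula
  3.A Counting theorems
  3.B Lemmas on the remainder and the Hilbert transform
  3.C Proof of Theorem 3.2
  3.D Proof of Theorem 3.4
4 Prescribed zeros
  4.A Away from the critical line
  4.B Slit planes
  4.C Examples
References
```

## 1. Introduction

### 1.A. Zeta and co-sums

The Riemann–von Mangoldt formula counts the zeros of $\zeta(s)$ with ordinate in $(0,T]$:
$$N(T)=\frac T{2\pi}\log\frac T{2\pi e}+O(\log T).\tag{1.1}$$
Its main term comes from the functional equation, and its error term from the Dirichlet series. We shall determine what is left of it when the Dirichlet series is replaced by a condition on supports. The Fourier and Mellin transforms are
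$$\mathcal Ff(y)=\int_{\mathbb R}e^{2\pi ixy}f(x)\,dx,\qquad \widehat f(s)=\int_0^\infty f(x)x^{-s}\,dx .$$

A first computation suggests what to expect. Let $g$ be smooth on $(0,\infty)$, with $a$ and $1/b$ as the extreme points of its support, and with $\widehat g(0)=\widehat g(1)=0$. By the co-Poisson formula of Duffin and Weinberger [5], [4], the function $f(x)=\sum_{n\ge1}g(|x|/n)/n$ has Fourier transform $\sum_{n\ge1}g(n/|x|)/|x|$. So $f$ vanishes on $(-a,a)$ and $\mathcal Ff$ on $(-b,b)$. Also $\widehat f=\zeta\widehat g$. The Cartwright–Levinson theorem gives $\widehat g$ a number $\frac T{2\pi}\log\frac1{ab}+o(T)$ of zeros in the upper half-disc of radius $T$. Hence $\widehat f$ has there
$$\frac T{2\pi}\log\frac T{2\pi e\,ab}+o(T)$$
zeros, and $1/ab$ plays the part of a conductor.

### 1.B. Two gaps

In Burnol's terminology [4], a tempered distribution $D$ has *property S* if both $D$ and $\mathcal FD$ vanish near the origin. Square integrable functions of this kind form the Sonine spaces of de Branges [1], [2]. We call *Sonine distribution* a non-zero $D$ with property S which is even ($\kappa=0$) or odd ($\kappa=1$). Its *gaps* $a=a(D)$ and $b=b(D)$ are the distances from $0$ to the supports of $D$ and of $\mathcal FD$. Put
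$$\gamma(s)=\pi^{-\frac{s+\kappa}2}\,\Gamma\Big(\frac{s+\kappa}2\Big),\qquad \xi_D(s)=\gamma(s)\widehat D(s).$$

Burnol's principal theorem on property S, announced in [4, §1.E], says that $\xi_D$ is entire and satisfies the functional equation. It also says that $\xi_D$ has $(1+o(1))\frac T{2\pi}\log T$ zeros of modulus at most $T$ in a sector around the upper half of the critical line, and $o(T)$ in sectors which avoid that line. The square integrable case of this count is [3, Theorem 7.7].

In [3] Burnol asks which other features of the Riemann zeros persist for Sonine functions. Two-term formulas are known for Dirichlet series, and for related special functions such as the Whittaker functions of Lagarias [10]. For a general Sonine function we know of no earlier error term better than $o(T\log T)$.

### 1.C. The second term

The zeros of $\xi_D$ are called non-trivial. Let $N_D(T)$ be the number of those with $\operatorname{Im}\rho>0$ and $|\rho-\frac12|\le T$, counted with multiplicity. Define the remainder $R_D$ by
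$$N_D(T)=\frac T{2\pi}\log\frac T{2\pi e\,ab}+R_D(T).\tag{1.2}$$
The computation of 1.A suggests $R_D(T)=o(T)$. This is false, and the correct statement is as follows.

*Every Sonine distribution satisfies*
$$R_D(T)=o\big(T\sqrt{\log T}\,\big),$$
*and $R_D(T)=o(T)$ outside a set of finite logarithmic measure. Both estimates are best possible. The first cannot be improved even for Schwartz eigenfunctions of $\mathcal F$ whose non-trivial zeros are all simple and on the critical line.*

We also determine exactly where the remainder can be large.

*Let $\psi(T)\ge cT$ be continuous and doubling, and let $E\subset[2,\infty)$ be any set. Some Sonine distribution has $|R_D(T)|\ge\psi(T)$ for all large $T\in E$ if and only if*
$$\int_{E^\psi}\frac{\psi(t)}{t^2}\,dt<\infty,\qquad E^\psi=\bigcup_{T\in E}\Big(T,\;T+\frac{\psi(T)}{\log T}\Big).$$

The upper bounds combine Kolmogorov's weak type inequality with the monotonicity of a counting function. This idea comes from Koosis's proof of Levinson's theorem [9, Ch. III]. Makarov and Poltoratski use it for densities of power growth [12, §2]. Here it is localized to the scale on which the logarithmic density acts, and it is matched by a construction.

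### 1.D. Sets of zeros

The other half of Burnol's count, the bound $o(T)$ in sectors, follows from the Blaschke condition. We prove a converse in a much larger region.

*In the region $|\operatorname{Re}s-\frac12|\ge c\,|s|/\sqrt{\log|s|}$, $|s|\ge 2$, the Blaschke condition is the only restriction on the non-trivial zeros. This fails if $c$ is replaced by any function tending to $0$.*

Finally we characterize all sets on which $\xi_D$ can vanish when the gaps are at least $a$, by an inequality for Green functions of slit planes. This last result adapts methods of Koosis and Khabibullin.

## 2. From distributions to potentials and back

### 2.A. Mellin transforms

We use three facts from [4]. An entire function is *moderate* if in each half-plane $\operatorname{Re}s\ge\sigma$ it is $O(A^{\operatorname{Re}s}(1+|s|)^N)$ for some $A$ and $N$.

**2.1.** ([4, Theorems 4.30, 4.35, 4.36].) *For a Sonine distribution, $\xi_D$ is entire and $\xi_{\mathcal FD}(1-s)=i^\kappa\xi_D(s)$. A non-zero entire function $\xi$ equals $\xi_D$ for a Sonine distribution of parity $\kappa$ if and only if $\xi(s)/\gamma(s)$ and $\xi(1-s)/\gamma(s)$ are moderate. The distribution is then unique.*

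**2.2.** ([4, Remark 4.33].) *In $\operatorname{Re}s>\frac12$ the function $\widehat D$ is of Nevanlinna class and is $O(a(D)^{-\operatorname{Re}s}|s|^N)$ for some $N$. Its mean type is*
$$\limsup_{\sigma\to+\infty}\sigma^{-1}\log|\widehat D(\sigma)|=-\log a(D).$$

The cited remark computes the mean type for functions. This suffices: by [4, Definition 4.13], $\widehat D$ is a polynomial times a shifted Mellin transform of a continuous iterated primitive of $D|_{x>0}$, and the support of that primitive also begins at $a(D)$.

**2.3.** ([4, 4.4, 4.11, 4.25, 4.29].) *Let $g\in C_c^\infty(0,\infty)$, and let $\alpha<\beta$ be the extreme points of its support. The multiplicative convolution $g*D$ is a Sonine function in the Schwartz class, of the parity of $D$. Its gaps are $\alpha\,a(D)$ and $b(D)/\beta$, and $\xi_{g*D}=\widehat g\,\xi_D$.*

Replacing $D(x)$ by $D(x/c)$ multiplies $\xi_D$ by $c^{1-s}$ and changes the gaps to $ca$ and $b/c$. It leaves $R_D$ unchanged. We may therefore work with equal gaps.

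### 2.B. A majorant

Write $s=\frac12+iz$, $z=x+iy$, and $\Xi_D(z)=\xi_D(\frac12+iz)$. The critical line becomes the real axis, and $N_D(T)$ counts the zeros $\lambda$ of $\Xi_D$ with $\operatorname{Re}\lambda>0$ and $|\lambda|\le T$. For a locally integrable $W$ we write $\operatorname{Riesz}W$ for the distribution $\frac1{2\pi}\Delta W$. Functions of $x$ appearing in such a distribution stand for densities on the real axis.

Put
$$V_a(z)=\log\big|\gamma(\tfrac12+|y|+ix)\big|-|y|\log a,\qquad M_a(T)=\frac T{2\pi}\log\frac T{2\pi ea^2}.\tag{2.4}$$
The function $V_a$ is even, continuous, and harmonic off $\mathbb R$. By Stirling's formula its gradient is $O(\log(2+|z|))$, and $\operatorname{Riesz}V_a=\nu_a$, where
$$\nu_a(x)=\frac1\pi\operatorname{Re}\frac{\gamma'}\gamma\Big(\frac12+ix\Big)-\frac{\log a}\pi=\frac1{2\pi}\log\frac{\sqrt{1+x^2}}{2\pi a^2}+O\Big(\frac1{1+x^2}\Big).\tag{2.5}$$
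In particular $\int_0^T\nu_a=M_a(T)+O(1)$.

**2.6. Lemma.** *A non-zero entire function $\Xi$ equals $\Xi_D$ for a Sonine distribution of parity $\kappa$ with both gaps at least $a$ if and only if*
$$\log|\Xi|\le V_a+O(\log(2+|z|)).$$
*Both gaps equal $a$ if moreover $(\log|\Xi(iy)|-V_a(iy))/|y|$ has upper limit $0$ as $y\to+\infty$ and as $y\to-\infty$.*

For necessity, apply 2.2 to $D$ when $y\le0$ and to $\mathcal FD$ when $y\ge0$. Conversely, put $\xi(\frac12+iz)=\Xi(z)$. The inequality says that $\xi(s)/\gamma(s)$ and $\xi(1-s)/\gamma(s)$ are $O(a^{-\operatorname{Re}s}|s|^N)$ for $\operatorname{Re}s\ge\frac12$. In a strip $\sigma\le\operatorname{Re}s\le\frac12$ they then grow polynomially, since $\gamma(1-s)/\gamma(s)$ does. So both are moderate and 2.1 applies. The assertions on the gaps follow from the formula for the mean type. ∎

For $h\in L^2_{\rm loc}$ with $\int|h|(1+t^2)^{-1}dt<\infty$, put
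$$\mathcal Ph(z)=\frac1\pi\int\frac{|y|\,h(t)}{|t-z|^2}\,dt,\qquad \mathcal Hh(x)=\frac1\pi\,\mathrm{p.v.}\!\int\Big(\frac1{t-x}-\frac t{1+t^2}\Big)h(t)\,dt .$$
For integrable $h$, we write $Hh$ for the second transform without the term $t/(1+t^2)$. For non-real $\lambda$, put
$$G(z,\lambda)=\log^+\Big|\frac{z-\bar\lambda}{z-\lambda}\Big|,\qquad P_\lambda(x)=\frac{|\operatorname{Im}\lambda|}{\pi|x-\lambda|^2},\qquad e_\lambda=\frac{|\operatorname{Im}\lambda|}{|\lambda|^2}.$$
In the upper half-plane $\mathcal Ph$ is the imaginary part of an analytic function with boundary values $\mathcal Hh+ih$ in $L^2_{\rm loc}$. The Cauchy–Riemann equations give the jump of its normal derivative across $\mathbb R$, and the jump for $G$ is computed directly. We get
$$\operatorname{Riesz}\mathcal Ph=\frac1\pi(\mathcal Hh)',\qquad \operatorname{Riesz}G(\cdot,\lambda)=P_\lambda-\delta_\lambda .\tag{2.7}$$

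Now let both gaps of $D$ equal $a$, and put $h(t)=\log|\widehat D(\frac12+it)|$. This function has only logarithmic singularities. Apply the Nevanlinna factorization [2, Theorems 9 and 10] to $\widehat D$ and to $\widehat{\mathcal FD}$. There is no singular measure, since both are analytic across the line. By 2.1 and 2.2,
$$\log|\Xi_D|=V_a+\mathcal Ph-\sum_{\lambda\notin\mathbb R}G(\cdot,\lambda),\tag{2.8}$$
where $\lambda$ runs over the zeros of $\Xi_D$, and
$$\int\frac{|h(t)|}{1+t^2}\,dt+\sum_{\lambda\notin\mathbb R}e_\lambda<\infty.\tag{2.9}$$

### 2.C. Rounding and smoothing

The first lemma uses the classical device of replacing a distribution function by its integer part (see [9, Ch. X]).

**2.10. Lemma.** *Let $W$ be locally integrable on $\mathbb C$, with*
$$W\le V_a+O(\log(2+|z|)),\qquad \operatorname{Riesz}W=\sum_{\lambda\in\Lambda}\delta_\lambda+d\mu .$$
*Here $\Lambda$ is a locally finite multiset, and $\mu$ is a real function on $\mathbb R$, locally of bounded variation. Let $n$ be a non-decreasing integer-valued function with $n-\mu$ bounded. Then there is a Sonine distribution $D$ of parity $\kappa$, with gaps at least $a$, such that:*

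1. *the zeros of $\Xi_D$ are given by $\sum\delta_\lambda+dn$;*
2. *$\log|\Xi_D|=W+O(\log(2+|z|))$ almost everywhere in $|y|\ge1$;*
3. *$|\Xi_D|$ is even if $W$ is even and $n-\mu$ is odd.*

Put
$$L(z)=\operatorname{Re}\int\Big(\frac1{z-t}+\frac t{1+t^2}\Big)(n-\mu)(t)\,dt .$$
Integration by parts on bounded intervals shows that $\operatorname{Riesz}L=dn-d\mu$. Splitting the integral at $|t|=2|z|+2$ gives
$$|L(z)|\le C\log(2+|z|)+C\log^+(1/|y|).$$
Now $\operatorname{Riesz}(W+L)$ is a locally finite sum of unit masses. By the theorem of Weierstrass and Weyl's lemma, $W+L=\log|\Xi|$ almost everywhere, for an entire $\Xi$ with the stated zeros.

The sub-mean inequality on discs of radius $1$, with the bound on $\nabla V_a$, gives $\log|\Xi|\le V_a+O(\log(2+|z|))$ everywhere. So Lemma 2.6 applies. Finally, $L$ is even when $n-\mu$ is odd. ∎

**2.11. Lemma.** *Let both gaps of $D_0$ equal $ea$. Let $(\tau_k)$ be an infinite sequence of positive numbers with sum $1$. There is a Sonine function $f$ in the Schwartz class, with both gaps equal to $a$, such that*
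$$\Xi_f(z)=\Xi_{D_0}(z)\prod_k\frac{\sin\tau_kz}{\tau_kz},\qquad R_f(T)=R_{D_0}(T)-\sum_k\Big\{\frac{\tau_kT}\pi\Big\}=R_{D_0}(T)+o(T).$$
*The $\tau_k$ can be chosen so that the zeros of the product are simple and are not zeros of $\Xi_{D_0}$.*

The product is the Fourier transform of the convolution $\phi$ of the uniform probability densities on the intervals $[-\tau_k,\tau_k]$. This $\phi$ is smooth, with support $[-1,1]$. Apply 2.3 with $g(x)=x^{-1/2}\phi(\log x)$.

The counting function increases by $\sum\lfloor\tau_kT/\pi\rfloor$, and $M_a(T)-M_{ea}(T)=T/\pi$. This gives the formula for $R_f$. The sum of the fractional parts is at most $\sum\min(1,\tau_kT)=o(T)$. For the last assertion take $\tau_k=(1-q)q^k$, $k\ge0$. Only countably many $q\in(0,1)$ produce a coincidence of zeros. ∎

## 3. Studies on the Riemann–von Mangoldt formula

### 3.A. Counting theorems

**3.1. Theorem** (Burnol [4, Theorem 4.41])**.** *Let $D$ be a Sonine distribution and $0<\epsilon<\frac\pi2$. Of the non-trivial zeros of modulus at most $T$, each sector $|\arg(s-\frac12)\mp\frac\pi2|<\epsilon$ contains $(1+o(1))\frac T{2\pi}\log T$, and $o(T)$ lie elsewhere.*

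We prove:

**3.2. Theorem.** *Let $D$ be a Sonine distribution, and let $R_D$ be defined by (1.2). Then:*

1. *$R_D(T)=o(T\sqrt{\log T})$ as $T\to\infty$.*
2. *There is a set $E$ with $\int_Edt/t<\infty$ such that $R_D(T)=o(T)$ as $T\to\infty$ outside $E$.*

The lower half-plane is covered by passing to $\overline D$. By (2.9), the zeros outside the two sectors satisfy $\sum1/|\lambda|<\infty$, so they contribute $o(T)$. Thus 3.2 contains 3.1.

**3.3. Definition.** A *gauge* is a continuous function $\psi$ on $[2,\infty)$ such that, for some $c>0$, one has $\psi(T)\ge cT$ and $c\le\psi(t)/\psi(T)\le1/c$ whenever $T\le t\le2T$. For a gauge $\psi$ and a set $E\subset[2,\infty)$ we put
$$\ell(T)=\frac{\psi(T)}{\log T},\qquad E^\psi=\bigcup_{T\in E}\big(T,\,T+\ell(T)\big).$$

**3.4. Theorem.** *Let $\psi$ be a gauge and $E\subset[2,\infty)$. The following are equivalent.*

1. *Some Sonine distribution satisfies $|R_D(T)|\ge\psi(T)$ for all large $T\in E$.*
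2. *$\int_{E^\psi}\psi(t)\,t^{-2}dt<\infty$.*
3. *Let $a>0$ and $\theta\in\{1,i,-1,-i\}$, and let $\varepsilon:E\to\{\pm1\}$ be constant on each set $E\cap[X,4X]$. Then there is a Sonine function $f$ in the Schwartz class, with $\mathcal Ff=\theta f$ and gaps equal to $a$, whose non-trivial zeros are all simple and on the critical line, and which satisfies $\varepsilon(T)R_f(T)\ge\psi(T)$ for all large $T\in E$.*

**3.5. Corollary.** *Let $\omega(T)>0$ tend to $0$, however slowly.*

1. *For each $a$ and $\theta$ there is a Schwartz Sonine function $f$, with $\mathcal Ff=\theta f$ and gaps $a$, whose non-trivial zeros are simple and on the critical line, and for which*
$$\limsup_{T\to\infty}\frac{R_f(T)}{\omega(T)\,T\sqrt{\log T}}=+\infty,\qquad\liminf_{T\to\infty}\frac{R_f(T)}{\omega(T)\,T\sqrt{\log T}}=-\infty .$$
2. *For each $a$ there is a Schwartz Sonine function $f$ with gaps $a$ such that $R_f(T)\le-\omega(T)\,T$ for all large $T$.*

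For (1) we may assume $\omega\le1$. Put
$$\omega_1(T)=(\log T)^{-1/4}+\sup_{t\ge2}\sqrt{\omega(t)}\,\min(1,t/T).$$
Then $\sqrt\omega\le\omega_1\to0$, and $\psi(T)=\omega_1(T)\,T\sqrt{\log T}$ is a gauge. Take $E=\{T_k\}$ with $T_{k+1}>4T_k$ and $\sum\omega_1(T_k)^2<\infty$. The integral in 3.4(2) is at most a constant times this sum. Apply 3.4(3) with $\varepsilon(T_k)=(-1)^k$.

For (2), Lemmas 2.10 and 2.6 with $W=V_{ea}$ give a $D_0$ with gaps $ea$ and $R_{D_0}=O(1)$. Choose $T_m\uparrow\infty$ such that $\omega(T)+T^{-1/2}\le2^{-m-1}/\pi$ for $T\ge T_m$. Cut each $2^{-m}$, $m\ge1$, into finitely many parts smaller than $\pi/T_m$, and use all these parts as the $\tau_k$ of Lemma 2.11. If $T_m\le T<T_{m+1}$, the parts of $2^{-m-1}$ alone contribute $2^{-m-1}T/\pi\ge\omega(T)T+\sqrt T$ to the sum of fractional parts. ∎

### 3.B. Lemmas on the remainder and the Hilbert transform

In the first two lemmas both gaps of $D$ equal $a$, and $R=R_D$. With $h$ and $\lambda$ as in (2.8), put
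$$\Sigma(X)=\int_{X/4}^{4X}|h(t)|\,dt+\sum_{X/4\le|\lambda|\le4X}|\operatorname{Im}\lambda| .$$
By (2.9), we have $\Sigma(X)=o(X^2)$ and $\sum_{j\ge1}4^{-j}\Sigma(2^j)<\infty$.

**3.6. Lemma.** *There are a constant $C$ and a positive function $\delta(X)\to0$ such that, for large $X$ and all $A\ge\delta(X)X$,*
$$\big|\{T\in[X/2,2X]:|R(T)|\ge A\}\big|\le C\,\Sigma(X)/A .$$

Taking Laplacians in (2.8) and using (2.7), we get on the real axis
$$\sum_{\lambda\in\mathbb R}\delta_\lambda+\sum_{\lambda\notin\mathbb R}P_\lambda=\nu_a+\frac1\pi(\mathcal Hh)'.$$
Write $\lambda=\alpha+i\beta$ and $r=|\lambda|$. Integration gives, for almost all $T\ge1$,
$$R(T)=\frac1\pi\mathcal Hh(T)+\sum_{\lambda\notin\mathbb R}d_\lambda(T)+O(1),\qquad d_\lambda(T)=\mathbf 1_{\alpha>0,\ r\le T}-\int_0^TP_\lambda .\tag{3.7}$$
Let $J=[X/4,4X]$. The estimates below are uniform for $T\in[X/2,2X]$.

*The boundary term.* For $t\notin J$ we have $|t-T|\ge\frac12\max(|t|,T)$, so
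$$\Big|\frac1{t-T}-\frac t{1+t^2}\Big|=\frac{|1+tT|}{|t-T|(1+t^2)}\le\frac{2+2\min(|t|,T)}{1+t^2}.$$
For $t\in J$, the term $t/(1+t^2)$ obeys the same bound up to a constant. By (2.9) and dominated convergence, $\mathcal Hh(T)=H(h\mathbf 1_J)(T)+o(X)$.

*The far zeros.* Call a non-real zero *near* if $\alpha>0$ and $r\in J$, and *far* otherwise. Always $|d_\lambda|\le1$.

If $\alpha\le0$ or $r\ge2T$, then $|t-\lambda|\ge r/2$ on $[0,T]$, and so $|d_\lambda(T)|\le\frac4\pi e_\lambda T$.

If $\alpha>0$, then $|t-\lambda|^2\ge t^2+r^2$ for $t\le0$, whence $\int_{-\infty}^0P_\lambda\le e_\lambda r/2$. If moreover $r\le T/2$, then
$$0\le d_\lambda(T)=\int_{-\infty}^0P_\lambda+\int_T^\infty P_\lambda\le\frac{e_\lambda r}2+\frac{4|\beta|}{\pi T}\le e_\lambda T .$$
So the far zeros contribute at most $\sum\min(1,4e_\lambda X)$, which is $o(X)$ by (2.9).

*The near zeros.* Put $w_\lambda(t)=\log\big(|t-\alpha|/|t-\lambda|\big)$, so that $\|w_\lambda\|_1=\pi|\beta|$. The function $i\log\frac{z-\alpha}{z-\alpha+i|\beta|}$ lies in the Hardy space $H^2$ of the upper half-plane and has imaginary part $w_\lambda$ on $\mathbb R$. Its real part gives $Hw_\lambda(T)=\arctan\frac{|\beta|}{T-\alpha}$. Therefore
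$$d_\lambda(T)=\frac1\pi Hw_\lambda(T)-\mathbf 1_{[\alpha,r)}(T)+\int_{-\infty}^0P_\lambda .$$
The last terms again sum to $o(X)$. Also $r-\alpha\le|\beta|$.

Altogether, almost everywhere on $[X/2,2X]$,
$$R=\frac1\pi H\Big(h\mathbf 1_J+\sum_{\rm near}w_\lambda\Big)-\sum_{\rm near}\mathbf 1_{[\alpha,r)}+o(X).$$
The function under $H$ and the sum of indicators both have $L^1$ norm at most $\pi\Sigma(X)$. Apply Kolmogorov's inequality $|\{|Hg|\ge A\}|\le C\|g\|_1/A$ to the first and Chebyshev's inequality to the second. ∎

**3.8. Lemma.** *If $T$ is large and $|R(T)|\ge A>0$, then $T$ is an endpoint of an open interval of length $\min(T/2,\,A/\log T)$ on which $|R|\ge A/2$.*

Indeed $N_D$ is non-decreasing, and $0\le M_a'\le\frac12\log T$ on $[T/2,2T]$. Take the interval to the right of $T$ if $R(T)>0$, and to the left otherwise. ∎

The third lemma is a converse to Kolmogorov's inequality under a constraint on the slope. It starts from the rational function behind Boole's lemma on the Hilbert transform of point masses (see [11]).

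**3.9. Lemma.** *Let $B$ be a non-empty finite union of bounded open intervals, let $\eta>0$ and $\varepsilon=\pm1$. There is a smooth $v\ge0$ with*
$$\int v=\pi|B|,\qquad|Hv|\le1,\qquad|(Hv)'|\le1/\eta,$$
*and with $-\varepsilon Hv(x)\ge\frac17$ whenever $(x-\eta,x+\eta)\subset B$.*

For $\operatorname{Im}z>0$ put
$$\Phi(z)=\exp\int_B\frac{dt}{t-z},\qquad p=\frac1{1-\Phi}-\frac12+\frac32\varepsilon+i,\qquad\varphi=-\frac1p .$$
We have $\arg\Phi=\int_By\,|t-z|^{-2}dt\in(0,\pi)$. Hence $\operatorname{Im}p>1$, so $|\varphi|<1$ and $\operatorname{Im}\varphi>0$. At infinity $\varphi(z)=-|B|/z+O(z^{-2})$.

Put $v(x)=\operatorname{Im}\varphi(x+i\eta)$. The function $\varphi(z+i\eta)$ is in $H^2$, so it equals $\frac1\pi\int v(t)(t-z)^{-1}dt$. Thus $Hv(x)=\operatorname{Re}\varphi(x+i\eta)$, and letting $z\to i\infty$ gives $\int v=\pi|B|$. The bound on $(Hv)'$ is Cauchy's estimate.

If $(x-\eta,x+\eta)\subset B$, then $\arg\Phi(x+i\eta)\ge\pi/2$, so $\operatorname{Re}(1-\Phi)\ge1$ at this point. This means $|\frac1{1-\Phi}-\frac12|\le\frac12$. Hence $1\le\varepsilon\operatorname{Re}p\le2$ and $1<\operatorname{Im}p\le\frac32$, and
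$$-\varepsilon\operatorname{Re}\varphi=\frac{\varepsilon\operatorname{Re}p}{|p|^2}\ge\frac4{25}>\frac17 .\qquad∎$$

### 3.C. Proof of Theorem 3.2

We may assume that the gaps are equal. Let $T$ be large and put $A=|R(T)|$. If $A\ge2\delta(T)T$, Lemmas 3.8 and 3.6 give
$$A\min(T/2,\,A/\log T)\le2C\,\Sigma(T).$$
Since $\Sigma(T)=o(T^2)$, in all cases
$$|R(T)|\le\sqrt{2C\,\Sigma(T)\log T}+o(T)=o\big(T\sqrt{\log T}\,\big).$$
This proves (1).

Next let $\psi$ be any gauge. Apply Lemma 3.6 with $X=2^j$, taking for $A$ the minimum of $\psi$ on $[2^j,2^{j+1}]$. This is allowed for large $j$. Summing over $j$, we obtain
$$\int_{\{t\ge2\,:\,|R(t)|\ge\psi(t)\}}\frac{\psi(t)}{t^2}\,dt\le C'+C'\sum_j4^{-j}\Sigma(2^j)<\infty.\tag{3.10}$$
Using the gauges $t/k$, choose $T_k$ so that $\{t\ge T_k:|R(t)|\ge t/k\}$ has logarithmic measure at most $2^{-k}$. The union $E$ of these sets satisfies (2). ∎

### 3.D. Proof of Theorem 3.4

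Clearly (3) implies (1). A bounded part of $E$ may be discarded at any stage. We shall twice use an elementary fact. If each open interval of a family is dilated about its centre by a factor $C\ge1$, the measure of the union is multiplied by at most $C$. Indeed each dilated interval lies in the dilate of the component of the union which contained it.

**(1) implies (2).** For $T\in E$, let $K_T$ be the interval of Lemma 3.8 with $A=\psi(T)$. For a suitable $c>0$ it lies in $Y=\{t:|R(t)|\ge c\psi(t)\}$, and $\int_Y\psi(t)t^{-2}dt<\infty$ by (3.10). So $|K_T|\psi(T)/T^2\to0$ along $E$, which forces $|K_T|=o(T)$.

For large $T\in E$ it follows that $|K_T|=\ell(T)$, and $(T,T+\ell(T))$ lies in the threefold dilate of $K_T$. Grouping the $T\in E\cap[2^j,2^{j+1}]$, we find
$$\int_{E^\psi}\frac{\psi(t)}{t^2}\,dt\le C\sum_j\frac{\psi(2^j)}{4^j}\,\big|Y\cap[2^{j-1},2^{j+2}]\big|<\infty .$$

**(2) implies (3).** The integral of $\psi(t)t^{-2}$ over $(T,T+\ell(T))$ tends to $0$ along $E$. Since $\psi(t)\ge ct$, this gives $\ell(T)=o(T)$ along $E$.

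*The blocks.* Put $E_j=E\cap[2^{j-1},2^{j+1}]$. From now on $j$ runs over the indices with $E_j\ne\emptyset$, and we may suppose that all of these are large. Let $\varepsilon_j$ be the value of $\varepsilon$ on $E_j$, and put
$$\psi_j=\max_{[2^{j-1},\,2^{j+1}]}\psi,\qquad\eta_j=\frac{300\,\psi_j}j,\qquad B_j=\bigcup_{T\in E_j}(T-\eta_j,\,T+\eta_j).$$
Then $\psi_j=o(j2^j)$, and $B_j$ is a finite union of intervals. As $\eta_j\le C\ell(T)$ for $T\in E_j$, we have $|B_j|\le C'\,|E^\psi\cap[2^{j-1},2^{j+2}]|$. Hence
$$\sum_j4^{-j}\psi_j|B_j|<\infty.\tag{3.11}$$
Let $v_j$ be given by Lemma 3.9 for $B_j$, $\eta_j$, $\varepsilon_j$. Fix a smooth $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{k\in\mathbb Z}\chi(2^{-k}x)=1$ for $x>0$. Put
$$\chi_j(x)=\chi(2^{-j}x),\qquad u_j=14\pi\,\psi_j\chi_jv_j,\qquad u(x)=\sum_j\big(u_j(x)+u_j(-x)\big).$$
The function $u$ is smooth, even and non-negative, and $\int u\,(1+x^2)^{-1}dx<\infty$ by (3.11). Let
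$$W=V_{ea}-\mathcal Pu .$$
Then $W$ is even, $W\le V_{ea}$, and $\mathcal Pu(iy)=o(|y|)$. By (2.7), $\operatorname{Riesz}W=d\mu$, where $\mu$ is the smooth odd function with
$$\mu'(x)=\nu_{ea}(x)-\frac1\pi\sum_j\big((Hu_j)'(x)+(Hu_j)'(-x)\big).$$

*The interaction of the blocks.* We have $H(\chi_jv_j)=\chi_jHv_j+c_j$, where
$$c_j(x)=\frac1\pi\int\frac{\chi_j(t)-\chi_j(x)}{t-x}\,v_j(t)\,dt .$$
Taylor's formula gives $|c_j'|\le\frac12\|\chi''\|_\infty4^{-j}|B_j|$ on all of $\mathbb R$. For each $j$, also $c_j'(x)\to0$ as $|x|\to\infty$. By (3.11) and dominated convergence, $\sum_j\psi_jc_j'(\pm x)\to0$. Put
$$Q=-14\sum_j\psi_j\,\chi_j\,Hv_j .$$
Then, as $x\to+\infty$,
$$\mu'(x)=\nu_{ea}(x)+Q'(x)+o(1),\qquad\mu(x)=M_{ea}(x)+Q(x)+o(x).\tag{3.12}$$

*The slope and the size of $Q$.* By Lemma 3.9,
$$|Q'(x)|\le14\sum_j\psi_j|\chi_j'(x)|+\frac{14}{300}\sum_jj\,\chi_j(x).$$
The first sum is $o(\log x)$, because $\psi_j=o(j2^j)$. The second sum is at most $1+\log x/\log 2$. So $|Q'(x)|\le\frac1{4\pi}\log x$ for large $x$, and (2.5) and (3.12) show that $\mu'(x)\to+\infty$.

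If $T\in E$ and $\chi(2^{-k}T)\ne0$, then $T\in E_k$. Lemma 3.9 therefore gives
$$\varepsilon(T)\,Q(T)\ge2\sum_j\psi_j\chi_j(T)\ge2\psi(T)\qquad(T\in E).\tag{3.13}$$

*The function $f$.* Choose an odd, non-decreasing, integer-valued $n$ with unit jumps, which vanishes near $0$ and equals $\lfloor\mu\rfloor$ for large $x$. Lemmas 2.10 and 2.6 give a Sonine distribution $D_0$, of either prescribed parity $\kappa$, with both gaps equal to $ea$. The zeros of $\Xi_{D_0}$ are real and simple, and $R_{D_0}(T)=Q(T)+o(T)$ by (3.12).

Since $|\Xi_{D_0}|$ is even and $\Xi_{D_0}(0)\ne0$, the function $\Xi_{D_0}$ is even. By Lemma 2.6 we may replace it by the odd function $z\,\Xi_{D_0}(z)$, keeping the gaps, the counting function and the simplicity of the zeros.

Now apply Lemma 2.11. We get a Schwartz function $f$ with gaps $a$, such that $\Xi_f$ has only simple real zeros and is even or odd as we choose. By 2.1, $\mathcal Ff=\pm i^\kappa f$ accordingly, so all four values of $\theta$ occur. Finally $R_f(T)=Q(T)+o(T)$. By (3.13) and $\psi(T)\ge cT$, we have $\varepsilon(T)R_f(T)\ge\psi(T)$ for all large $T\in E$. ∎

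## 4. Prescribed zeros

### 4.A. Away from the critical line

For $c>0$, let
$$\Omega_c=\Big\{z:\ |\operatorname{Im}z|\ge c\,\frac{2+|z|}{\sqrt{\log(2+|z|)}}\Big\}.$$

**4.1. Theorem.** *Fix $a>0$, $c>0$ and a parity, and let $\Lambda$ be a multiset in $\Omega_c$. There is a Schwartz Sonine function $f$ of that parity, with gaps $a$, such that the non-real zeros of $\Xi_f$ are exactly $\Lambda$, if and only if $\sum_{\lambda\in\Lambda}e_\lambda<\infty$.*

*If $c$ is replaced by a positive function of $|z|$ tending to $0$, the region contains a multiset with $\sum e_\lambda<\infty$ on which no $\Xi_D$ vanishes.*

Necessity is (2.9). Suppose $\sum e_\lambda<\infty$. Then $\Lambda$ is locally finite. Since $G(z,\lambda)\le8|y|e_\lambda$ for $|\lambda|\ge2|z|$, the function
$$W=V_{ea}-\sum_\lambda G(\cdot,\lambda)$$
is locally integrable. By (2.7), $\operatorname{Riesz}W=\sum\delta_\lambda+d\mu$ with $\mu'=\nu_{ea}-\sum P_\lambda$.

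We have $\pi P_\lambda(x)=e_\lambda|\lambda|^2/|x-\lambda|^2$. For $|\lambda|\ge2|x|$ this is at most $4e_\lambda$. For $|\lambda|\le2|x|$ it is at most $c^{-2}e_\lambda\log(2+2|x|)$, by the definition of $\Omega_c$. Dominated convergence gives $\sum P_\lambda(x)=o(\log|x|)$. So $\mu$ is increasing near $\pm\infty$, and Lemma 2.10 applies. A Blaschke product has mean type zero, so both gaps equal $ea$ by Lemma 2.6. Lemma 2.11 then supplies $f$.

For the last assertion take $\lambda_k=T_k+i\,2^{-k}T_k/\sqrt{\log T_k}$, with multiplicity $\lceil T_k\sqrt{\log T_k}\,\rceil$. If $T_k$ grows fast enough, these points lie in the region, and $\sum e_\lambda\le C\sum2^{-k}$. If $\Xi_D$ vanished on this multiset, $R_D$ would jump by at least $T_k\sqrt{\log T_k}$ at $|\lambda_k|\sim T_k$. This contradicts Theorem 3.2. ∎

### 4.B. Slit planes

Call *slit* a closed set $F\subset\mathbb R$ with $\mathbb R\setminus F$ bounded. Let $g_F(z,w)$ be the Green function of $\mathbb C\setminus F$. It is taken to be $0$ unless $z$ and $w$ lie in the same component.

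**4.2. Theorem.** *Let $\Lambda$ be a locally finite multiset in $\mathbb C$, let $z_0\notin\mathbb R\cup\Lambda$, and let $a>0$. There is a Sonine distribution $D$ of a given parity, with both gaps at least $a$ and with $\Xi_D$ vanishing on $\Lambda$, if and only if for some constant $C$ and all slits $F$,*
$$\sum_{\lambda\in\Lambda}g_F(z_0,\lambda)\le C+\int_{\mathbb R}g_F(z_0,t)\Big(\frac1{2\pi}\log\frac{\sqrt{1+t^2}}{2\pi a^2}+\frac C{1+t^2}\Big)dt .$$

Criteria of this type are due to Khabibullin and his collaborators, for Bernstein spaces [7] and, with Jensen potentials, for general majorants [8]. The least superharmonic majorant used below is Koosis's tool [9, Ch. XI]. The two directions match exactly here because rounding costs only a polynomial factor, which property S allows. The criterion is potential-theoretic: we do not obtain a density formula like that of Beurling and Malliavin. For the standard potential theory in the proof, see [13].

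Put $V^C=V_a+C\log|x+i(1+|y|)|$. Its Riesz density is $\nu^C=\nu_a+C/(\pi(1+x^2))$. By (2.5), the condition of the theorem is equivalent to the existence of $C$ such that
$$\sum_\lambda g_F(z_0,\lambda)-\int g_F(z_0,t)\,\nu^C(t)\,dt\le C\quad\text{for all slits }F.\tag{4.3}$$

Suppose $D$ exists. Dividing $\Xi_D$ by a power of $z-z_0$ and by a constant, we get an entire $\Xi$ which vanishes on $\Lambda$, with $\Xi(z_0)\ne0$ and $\log|\Xi|\le V^C$ for some $C$. For a finite part $\Lambda'$ of $\Lambda$, the function
$$\log|\Xi|-V^C+\sum_{\lambda\in\Lambda'}g_F(\cdot,\lambda)-\int g_F(\cdot,t)\,\nu^C(t)\,dt$$
is subharmonic in $\mathbb C\setminus F$. It is bounded above by a Green potential, so it is at most $0$. Evaluating at $z_0$, exhausting $\Lambda$ and increasing $C$ gives (4.3).

Conversely, assume (4.3). For $X>|z_0|$, let $\Omega$ be the plane slit along $\{t\in\mathbb R:|t|\ge X\}$. Let $U$ be the Green potential in $\Omega$ of
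$$\sigma=\sum_{|\lambda|<X}\delta_\lambda-\mathbf 1_{(-X,X)}\,\nu^C .$$
The function $U^-=\max(-U,0)$ is continuous. It is dominated by the Green potential of $\mathbf 1_{(-X,X)}|\nu^C|$, which is bounded and tends to $0$ at the boundary.

Let $p$ be the least superharmonic majorant of $U^-$ in $\Omega$. It too is bounded and tends to $0$ at the boundary, and it is harmonic where $p>U^-$. It equals the continuous function $U^-$ on the support of its Riesz measure, so it is continuous by the continuity principle. Put
$$u_X=U+p\ge0,\qquad F=\{t\in\mathbb R:\ |t|\ge X\ \text{ or }\ u_X(t)=0\}.$$

We claim that $p$ is harmonic off the slit $F$. Either $p\equiv0$ or $p>0$, and in both cases $p$ is harmonic where $u_X>0$. In each open half-plane $u_X$ is superharmonic, hence positive or identically zero. In the second case $p=-U$ is also subharmonic there. This proves the claim.

It follows that $u_X-\int g_F(\cdot,w)\,d\sigma(w)$ is bounded and harmonic in $\mathbb C\setminus F$. It tends to $0$ at all boundary points outside a polar set, so it vanishes. By (4.3), $u_X(z_0)\le C$.

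The function $W_X=V^C-u_X$ is subharmonic in $|z|<X$. Its Riesz measure there is $\sum_{|\lambda|<X}\delta_\lambda$ plus a positive measure on $\mathbb R$. Moreover $W_X\le V^C$ and $W_X(z_0)\ge V^C(z_0)-C$. By the compactness theorem for subharmonic functions [6, Theorem 4.1.9], $W_X$ converges in $L^1_{\rm loc}$ along a sequence $X\to\infty$. The limit satisfies $W\le V^C$ and $\operatorname{Riesz}W=\sum_\Lambda\delta_\lambda+d\mu$, with $\mu$ non-decreasing. Lemma 2.10 with $n=\lfloor\mu\rfloor$ gives $D$. ∎

By 2.3, the supremum of the $a$ which satisfy the criterion is also the threshold beyond which $\Lambda$ is a set of uniqueness for de Branges's square integrable Sonine space of parameter $a$. For the zeros of $\zeta$, Burnol showed in [3] that this threshold is $1$.

### 4.C. Examples

**4.4.** *Let $J$ be a set of positive integers and $0\le\vartheta<\frac12$. Some Sonine distribution satisfies $|R_D(2^j)|\ge2^jj^{\vartheta}$ for all large $j\in J$ if and only if $\sum_{j\in J}j^{2\vartheta-1}<\infty$.*

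This is Theorem 3.4 for the gauge $T(\log T/\log2)^\vartheta$. For instance, $R_D(T)/T$ can stay away from $0$ along the sequence $2^{k^2}$. It cannot do so along the sequence $2^p$ with $p$ prime.

**4.5.** *For every measurable weight $w(t)\to+\infty$, $w\ge0$, there is a Schwartz Sonine function $f$ with $\int_{\{t\ge2\,:\,R_f(t)\ge t\}}w(t)\,dt/t=\infty$.*

Apply Theorem 3.4 to $\psi(t)=t$ and $E=\bigcup_k[T_k,(1+k^{-2})T_k]$. Choose $T_{k+1}>4T_k$, with $\log T_k\ge k^2$ and $w\ge k^2$ beyond $T_k$. So the logarithmic measure in 3.2(2) is also best possible.

**4.6.** *The multiplicity of a non-trivial zero $\rho$ is $o(|\rho|\sqrt{\log|\rho|})$, and this is best possible.*

The bound follows from 3.2(1) for $D$ and $\overline D$, and from (2.9) when $\rho$ is real. Given $\omega\to0$, choose points $\lambda_k$ of large modulus $T_k$ with $\operatorname{Im}\lambda_k=2T_k/\sqrt{\log T_k}$. Give them multiplicities $\lceil\omega(T_k)T_k\sqrt{\log T_k}\,\rceil$. If $\sum(\omega(T_k)+1/T_k)<\infty$, Theorem 4.1 applies with $c=1$.

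## References

[1] L. de Branges, *Self-reciprocal functions*, J. Math. Anal. Appl. 9 (1964), 433–457.

[2] L. de Branges, *Hilbert spaces of entire functions*, Prentice-Hall, 1968.

[3] J.-F. Burnol, *Two complete and minimal systems associated with the zeros of the Riemann zeta function*, J. Théor. Nombres Bordeaux 16 (2004), 65–94.

[4] J.-F. Burnol, *Entrelacement de co-Poisson*, arXiv:math/0407443. Statement numbers refer to the version of 31 August 2004.

[5] R. J. Duffin and H. F. Weinberger, *Dualizing the Poisson summation formula*, Proc. Nat. Acad. Sci. USA 88 (1991), 7348–7350.

[6] L. Hörmander, *The analysis of linear partial differential operators I*, Springer, 1983.

[7] B. N. Khabibullin, G. R. Talipova and F. B. Khabibullin, *Zero subsequences for Bernstein's spaces and the completeness of exponential systems in spaces of functions on an interval*, St. Petersburg Math. J. 26 (2015). Announced in arXiv:1104.2683.

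[8] B. N. Khabibullin and F. B. Khabibullin, *Necessary and sufficient conditions for zero subsets of holomorphic functions*, arXiv:2012.12660.

[9] P. Koosis, *The logarithmic integral I, II*, Cambridge University Press, 1988 and 1992.

[10] J. C. Lagarias, *The Schrödinger operator with Morse potential on the right half line*, arXiv:0712.3238.

[11] L. H. Loomis, *A note on the Hilbert transform*, Bull. Amer. Math. Soc. 52 (1946), 1082–1086.

[12] N. Makarov and A. Poltoratski, *Beurling–Malliavin theory for Toeplitz kernels*, Invent. Math. 180 (2010), 443–480.

[13] T. Ransford, *Potential theory in the complex plane*, Cambridge University Press, 1995.
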